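# Analytic families of diffeomorphisms with an indifferent fixed point: moduli space, realization and linearizable parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytic families of germs of diffeomorphisms whose multiplier $\lambda=e^{2\pi i\alpha}$ moves along the unit circle, so that all resonances and all small divisors are present together.

We first determine the moduli space of these families, in any dimension. In dimension one, each family is conjugate to a unique convergent normal form $\lambda z(1+zF(z,\lambda z))$, and every convergent series $F$ occurs. We then prove a realization theorem: families given over disjoint arcs can be assembled into one analytic family, which consists of conjugates of rotations outside these arcs.

Finally we show that every analytic family without critical points on a bidisk is a limit, on any smaller bidisk, of analytic families which are linearizable for all $\alpha$ in an open dense set. In particular $z+z^2$ has an unfolding $(1+\epsilon)z+z^2+O(\epsilon z^3)$ whose non-linearizable parameters are nowhere dense in the circle. This answers a question of Christopher and Rousseau.

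## 1. Introduction

A parabolic germ $z+z^2+\cdots$ is classified by a formal invariant and by its Écalle–Voronin modulus. Mardešić, Roussarie and Rousseau [MRR] unfolded this modulus into a complete invariant of generic one-parameter deformations, and Christopher and Rousseau [CR] determined which unfolded moduli occur. The classification extends to other resonant fixed points and to higher codimension; see [Ri] and the survey [Ro]. In these works the parameter stays close to one resonant value.

One purpose of the moduli space, put forward in [CR], is to understand the indifferent fixed points which appear in an unfolding. The model is the quadratic family $(1+\epsilon)z+z^2$. For $1+\epsilon=e^{2\pi i\alpha}$ with $\alpha$ irrational, it is linearizable exactly when $\alpha$ is a Brjuno number [Y]. For $\alpha$ rational it is never analytically conjugate to its formal normal form. Christopher and Rousseau asked what remains of these two facts for
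$$g_\epsilon(z)=(1+\epsilon)z+z^2+h_\epsilon(z),\qquad h_\epsilon(z)=o(z^2). \tag{1.1}$$

For globally defined maps much is now known. Brjuno's condition is necessary for nonlinear polynomials (Dudko, Luo and Zhang [DLZ]), and for rational maps of degree at least two and meromorphic maps of finite type (Geyer [G1]). On the other hand, each irrational number is the rotation number of a Siegel disk of some transcendental entire function [G2]. For local maps and a fixed non-Brjuno $\alpha$, linearizability is exceptional in the sense of potential theory [PM]. Avila, Buff and Chéritat [ABC] call a family degenerate if it is linearizable on an interval of values of $\alpha$. They show that an analytic degenerate family is, over some interval, an analytic conjugate of the family of rotations. One might expect such a property to spread by analytic continuation in $\alpha$, and to be excluded near a germ such as $z+z^2$. We show that both expectations are false.

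Our first result describes the moduli space of families defined along the whole unit circle (Theorem 3.1). In dimension one, and for conjugacies tangent to the identity, it is the ring $\mathbb C\{x,y\}$: each family is conjugate to exactly one family
$$\lambda z\,\bigl(1+zF(z,\lambda z)\bigr),\qquad F\in\mathbb C\{x,y\}.$$
There is no arithmetic condition and no compatibility condition. The theorem holds in $\mathbb C^d$ as well.

The second result is a realization theorem (Theorem 4.1). The moduli space is the product of the moduli spaces of the arcs of almost any finite subdivision of the circle. Moreover, conjugacy classes which are locally realizable over an open set are realized by one family, which is linearizable at all other parameters. Thus a single analytic family can be conjugate to the quadratic polynomial on one arc and to rotations on the adjacent arc. For every closed set $Z$, some analytic family is linearizable exactly on the union of $Z$ and the Brjuno numbers.

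This construction cannot alter a family arbitrarily near a given parabolic member, which is what (1.1) asks about. Our main result, Theorem 5.1, does so. It says that *any analytic family without critical points can be made linearizable on an open dense set of rotation numbers, by a perturbation which is arbitrarily small on a fixed bidisk and leaves one chosen member unchanged.* So neither property of the quadratic family holds for (1.1), even when $h_0=0$. The exceptions can include a dense set of roots of unity and a residual set of non-Brjuno numbers. The open set comes out of the construction: we do not prescribe it, and its measure is small.

Theorems 3.1 and 4.1 are proved by gluing families along curves in parameter space and solving a nonlinear Birkhoff factorization problem. Gluing in the parameter is used in [CR], and Loray [L] obtained normal forms by gluing in phase space. The regularity of the linearization on curves which cross the circle at Diophantine points is classical in dimension one; see Carminati and Marmi [CM].

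The proof of Theorem 5.1 starts from a Siegel disk which leaves the region where the perturbation must be small. Since all orbits on its boundary visit the part outside, corrections can be placed there. Geyer [G2] uses this principle for a single map, with quasiconformal surgery. Here we must cancel all the resonances of an interval at once, by a correction which is holomorphic and small on a fixed complex disk of parameters. We do this with Hörmander's $\bar\partial$-estimates in $(\alpha,z)$ and a Newton scheme with counterterms.

Section 2 contains the preliminaries. The moduli space is described in Section 3 and the realization theorem is proved in Section 4. Section 5 is devoted to the approximation theorem. In Section 6 we give examples and return to (1.1).

## 2. Preliminaries

### 2.1 Notations

- $e(\alpha)=\exp(2\pi i\alpha)$, and $\lambda=e(\alpha)$ throughout. We use either $\lambda$ or $\alpha$ as parameter, and identify the unit circle $\mathbb T$ with $\mathbb R/\mathbb Z$. The unit disk is $\mathbb D$.
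- $A=\operatorname{diag}(e(\theta_1),\dots,e(\theta_d))$ with arbitrary fixed real $\theta_i$, and $L=\lambda A$. In Sections 5 and 6, $d=1$ and $A=1$.
- A *family over* a set $Y$ of parameters is a map $f_\lambda(z)=Lz+O(|z|^2)$, $z\in\mathbb C^d$, holomorphic near $Y\times\{0\}$.
- Two families are *conjugate over* $Y$ if $f\circ h=h\circ g$ for some $h_\lambda(z)=z+O(|z|^2)$ holomorphic near $Y\times\{0\}$.
- A germ is *linearizable* if it is analytically conjugate to its linear part. For $d=1$ and $\alpha=p/q$, this means that its $q$-th iterate is the identity.
- $c$ and $C$ are positive constants which may change from line to line.

### 2.2 A fixed point equation

**Lemma 2.1.** *Let $\mathcal B_0,\dots,\mathcal B_J$ be commutative unital Banach algebras. For $j\ge1$, suppose given a restriction homomorphism $\mathcal B_0\to\mathcal B_j$ of norm one, a bounded linear map $\pi_j:\mathcal B_j\to\mathcal B_0$, and a series $v_j=\sum_{|m|\ge2}v_{j,m}z^m$ with $v_{j,m}\in\mathcal B_j^d$. Assume $\sum_j\|\pi_j\|\,\|v_{j,m}\|\le C^{|m|}$. Then the equation*
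$$h=z-\sum_j\pi_j\,[\,v_j\circ h\,] \tag{2.1}$$
*has a unique solution $h=z+\sum_{|m|\ge2}h_mz^m$ with $h_m\in\mathcal B_0^d$. It satisfies $\|h_m\|\le C_1^{|m|}$, where $C_1$ depends only on $C$ and $d$.*

*Proof.* The equation determines the coefficients by induction on $|m|$. Each component of $h-z$ is majorized by the solution $y=O(|z|^2)$ of
$$y=\sum_{|m|\ge2}C^{|m|}(z_1+y)^{m_1}\cdots(z_d+y)^{m_d},$$
which converges by the implicit function theorem. $\square$

### 2.3 Linearization along circles

A family $f$ has a unique formal linearization $\Phi=z+\sum\Phi_m(\alpha)z^m$, with $f\circ\Phi=\Phi\circ L$. The coefficient $\Phi_m$ is meromorphic in $\alpha$. Its poles are resonances of order less than $|m|$, where a *resonance of order $n$* is a real $\alpha$ such that $n\alpha+\langle m',\theta\rangle-\theta_i\in\mathbb Z$ for some $i$ and some $m'$ with $|m'|=n+1$.

We use Siegel's theorem in its uniform form ([S]; [P] for $d>1$). Let $\Lambda$ be diagonal, with $M^{-1}\le|\Lambda_i|\le M$ and $|\Lambda^m/\Lambda_i-1|\ge\gamma|m|^{-\tau}$ for $|m|\ge 2$. If $|f_m|\le M^{|m|}$, then the linearization of $\Lambda z+\sum f_mz^m$ satisfies $|\Phi_m|\le C^{|m|}$, with $C=C(d,M,\gamma,\tau)$.

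Put $\tau=d+1$. Let $DC_\gamma$ be the set of real $\alpha$ such that
$$\operatorname{dist}(n\alpha+\langle m,\theta\rangle-\theta_i,\mathbb Z)\ge\gamma n^{-\tau}\qquad\text{for all } i \text{ and all } |m|=n+1\ge2 .$$
Its complement in $[0,1]$ has measure $O(\gamma)$. We call a number *admissible* if it is a Lebesgue density point of some $DC_\gamma$. Almost every number is admissible, and no resonance is.

**Lemma 2.2.** *Let $a<a'$ be admissible, let $U$ be the disk with diameter $[a,a']$, and let $f$ be a family over $\overline U$. Then the Lipschitz norm of $\Phi_m$ on $\partial U$ is at most $C^{|m|}$.*

*Proof.* Take $\gamma$ suitable for both $a$ and $a'$, and let
$$E=\{\alpha: \operatorname{dist}(\operatorname{Re}\alpha,DC_\gamma)\le10|\operatorname{Im}\alpha|\}.$$
On $E$ the inequalities defining $DC_\gamma$ hold with $\gamma/11$. By Siegel's theorem, $|\Phi_m|\le C^{|m|}$ on the part of $E$ near $\overline U$. The set $E$ contains every circle whose diameter has its ends in $DC_\gamma$.

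Let $r=c|m|^{-\tau-1}$ with $c$ small. Then $\Phi_m$ has no pole within distance $r$ of $a$. By density, $DC_\gamma$ meets both $(a-r,a-r/2)$ and $(a+r/2,a+r)$. The maximum principle, applied to the circle whose diameter joins two such points, gives $|\Phi_m|\le C^{|m|}$ for $|\alpha-a|\le r/2$. The same holds at $a'$. The rest of the $r/100$-neighborhood of $\partial U$ lies in $E$, and Cauchy's estimate concludes the proof. $\square$

The next lemma is a variant of a lemma in the appendix of [ABC].

**Lemma 2.3.** *Let $f,g$ be families over an open set $V\subset\mathbb T$. If the coefficients of the formal conjugacy $\Phi_f\circ\Phi_g^{-1}$ have no pole on $V$, then it is a conjugacy over $V$.*

*Proof.* Surround any point of $V$ by a small circle as in Lemma 2.2, and apply the maximum principle to each coefficient. $\square$

## 3. The moduli space

**Theorem 3.1.** *Every family over $\mathbb T$ is conjugate over $\mathbb T$ to a unique family of the form*
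$$\lambda A\Bigl(z+\sum_{n\ge1}\ \sum_{k=0}^{n-1}\lambda^kF_{n,k}(z)\Bigr), \tag{3.1}$$
*where the $F_{n,k}:\mathbb C^d\to\mathbb C^d$ are homogeneous polynomials of degree $n+1$ with coefficients bounded by $C^n$ for some $C$. Every such collection $(F_{n,k})$ occurs. For $d=1$ and $A=1$, the normal forms are the families $\lambda z(1+zF(z,\lambda z))$ with $F\in\mathbb C\{x,y\}$.*

*Proof.* Every series (3.1) is a family over $\mathbb T$, so we need only prove existence and uniqueness.

*Existence.* Choose $r<1$ such that $f$ is a family over the annulus $r\le|\lambda|\le1/r$. Near the inner circle the limit $\Psi^-=\lim L^{-n}f^n$ exists, and near the outer circle the limit $\Psi^+=\lim L^nf^{-n}$ exists. These maps $\Psi^\pm=z+v^\pm$ are holomorphic in $(\lambda,z)$, and $\Psi^\pm\circ f=L\circ\Psi^\pm$.

Let $\mathcal B_0,\mathcal B_-,\mathcal B_+$ be the algebras of Laurent series $\sum a_k\lambda^k$ with respective norms
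$$\sum|a_k|r^{-|k|},\qquad\sum|a_k|r^{k},\qquad\sum|a_k|r^{-k}.$$
Let $\pi_-$ keep the powers $k<0$, and let $\pi_+$ keep the powers $k\ge0$. The maps $\pi_\pm:\mathcal B_\pm\to\mathcal B_0$ have norm one. Lemma 2.1 gives a convergent solution of
$$h=z-\pi_-[v^-\circ h]-\pi_+[v^+\circ h].$$
Put $h^\pm=\Psi^\pm\circ h=h+v^\pm\circ h$. Then $h^-$ contains no negative power of $\lambda$, and $h^+-z$ contains only negative powers.

On the two circles, $g=h^{-1}\circ f\circ h$ equals $(h^\pm)^{-1}\circ L\circ h^\pm$. These expressions extend the coefficients of $g$ to $\mathbb C^*$. Write
$$L^{-1}g=\bigl(L^{-1}(h^\pm)^{-1}L\bigr)\circ h^\pm .$$
Conjugation by $\lambda$ multiplies terms of degree $n+1$ by $\lambda^n$. Hence the terms of degree $n+1$ of $L^{-1}g$ are holomorphic at $\lambda=0$ and are $O(\lambda^{n-1})$ at infinity. They are therefore polynomials of degree less than $n$ in $\lambda$. Cauchy's estimate on $\mathbb T$ bounds their coefficients.

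*Uniqueness.* Suppose that $h\ne\mathrm{id}$ conjugates two normal forms. Let $\eta=\sum_k\lambda^k\eta_k$ be its lowest nonlinear term, of degree $n+1$ in $z$, and put $\mathcal T\eta=A^{-1}\eta\circ A$. The two normal forms agree in lower degrees, and $\lambda^n\mathcal T\eta-\eta$ is a polynomial of degree less than $n$ in $\lambda$. So $\eta_k=\mathcal T\eta_{k-n}$ for $k<0$ and for $k\ge n$. Since $\mathcal T$ is an isometry and $\eta_k\to0$ as $k\to\pm\infty$, all the $\eta_k$ vanish. This is a contradiction. $\square$

**Remark 3.2.** The construction of the normal form is analytic in extra parameters. These may enter $f$, and may also move $A$ in a small neighborhood in $GL_d(\mathbb C)$. As in [CR], the linear scalings $z\mapsto c(\lambda)z$ act on the space that we have described. We do not take the quotient by this action.

## 4. The global realization

**Theorem 4.1.**

(i) *Let $I_1,\dots,I_J$ be closed arcs with admissible endpoints and disjoint interiors, and let $f^j$ be a family over $I_j$. There is a family $g$ over $\mathbb T$ which is conjugate to $f^j$ over the interior of $I_j$, and to $L$ over the complement of the arcs. It is unique up to conjugacy over $\mathbb T$.*

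(ii) *Let $V\subset\mathbb T$ be any open set, and let a germ $\mathcal G_\alpha$ be given for each $\alpha\in V$. Assume that near each point of $V$ there is a family whose member at $\alpha$ is conjugate to $\mathcal G_\alpha$. Then there is a family $g$ over $\mathbb T$ such that $g_\alpha$ is conjugate to $\mathcal G_\alpha$ for every $\alpha\in V$, and is linearizable for every $\alpha\notin V$.*

*Proof.* (i) Let $U_j$ be the image under $e$ of the open disk with diameter $I_j$. After subdividing the arcs at admissible points, we may assume that $f^j$ is a family over $\overline U_j$. The $U_j$ are disjoint. Write the linearization of $f^j$ as $\Phi^j=z+v_j$.

Let $\mathcal B_j$ be the algebra of $\frac12$-Hölder functions on $\partial U_j$. Let $\mathcal B_0$ be the algebra of bounded $\frac12$-Hölder functions on $Y=\mathbb C\setminus\bigcup U_j$. By the Plemelj–Privalov theorem, each $u\in\mathcal B_j$ is the sum of a function holomorphic in $U_j$ and of a function $\pi_ju$ holomorphic outside $\overline U_j$ and zero at infinity. Both are $\frac12$-Hölder up to the boundary, and $\pi_j$ has a bound which depends only on $U_j$. By Lemma 2.2 we can apply Lemma 2.1. Let $h$ be the solution of (2.1).

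On $\partial U_j$ we have
$$h^j:=\Phi^j\circ h=z+(1-\pi_j)[v_j\circ h]-\sum_{i\ne j}\pi_i[v_i\circ h].$$
So $h^j$ extends holomorphically to $U_j$. Define
$$g=h^{-1}\circ L\circ h\ \text{ on } Y\setminus\{0\},\qquad g=(h^j)^{-1}\circ f^j\circ h^j\ \text{ on }\overline U_j. \tag{4.1}$$
The two definitions agree on $\partial U_j$. The coefficients of $g$ are continuous, and holomorphic off finitely many analytic curves. By Morera's theorem they are holomorphic. They are bounded by $C^{|m|}$ near $\mathbb T$, so $g$ is a family over $\mathbb T$.

The formal conjugacy between $g$ and $f^j$ has no pole in $U_j$. It has none at the subdivision points, because these are not resonances. Lemma 2.3 gives a conjugacy over the interior of each original arc. The same lemma, applied over $\mathbb T$, gives uniqueness.

(ii) Write $V$ as a countable union of closed arcs $I_j$ with admissible endpoints and disjoint interiors. Take them so small that the germs $\mathcal G_\alpha$, $\alpha\in I_j$, are realized by a family $f^j$ over $\overline U_j$. Replacing $f^j(z)$ by $f^j(s_jz)/s_j$ multiplies $v_{j,m}$ by $s_j^{|m|-1}$. For $s_j$ small, the nonlinear coefficients of $f^j$ are bounded by $1$, and
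$$(1+\|\pi_j\|)\,\|v_{j,m}\|\le2^{-j}\quad\text{for all }m.$$

Carry out the construction of (i) with the first $J$ arcs. By Lemma 2.1 and the maximum principle, the bounds on $h$, $h^j$ and $g$ are independent of $J$. A subsequence of the families $g$ therefore converges near $\mathbb T\times\{0\}$. For each fixed $\alpha$, the conjugacies (4.1) converge along a further subsequence. $\square$

## 5. The approximation theorem

From now on $d=1$. Let $W=B\times D$ be an open bidisk in $(\alpha,z)$-space, centered at $(b,0)$ with $b$ real. Let $G=\overline{B'}\times\overline{D'}\subset W$ be a closed concentric bidisk.

**Theorem 5.1.** *Let $f(\alpha,z)=e(\alpha)z+O(z^2)$ be holomorphic on $W$, with $\partial_zf\ne0$ everywhere, and let $\eta>0$. There are a function $g$, holomorphic in the interior of $G$, and an open dense subset $V$ of $B'\cap\mathbb R$ such that:*

- *$|g-f|<\eta$, and $g-f$ is divisible by $(\alpha-b)z^3$;*
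- *$g$ is conjugate over $V$ to the family of rotations.*

The obstructions to linearization over an interval are the resonant coefficients at its rational points. We first show that they can be changed, almost independently, by perturbations which are exponentially small on $G$. We then cancel them on finitely many intervals by Newton's method, and finally add intervals one at a time.

### 5.1 Changing one resonant coefficient

We fix the following *data*:

- a number $\alpha_0\in B\setminus\{b\}$ of bounded type;
- a map $H^0$, univalent near $\overline{\mathbb D}$, with $H^0(0)=0$ and $H^0(\overline{\mathbb D})\subset D$;
- a compact set $X\subset\mathbb C^2$ and a polynomial $q(\alpha,z)$ with $\operatorname{Re}q<0$ on $X$.

We put $q_0(w)=q(\alpha_0,H^0(w))$, and require that $\operatorname{Re}q_0$ have a positive maximum on $\overline{\mathbb D}$, attained at a single point.

For small $\rho>0$ we use the variable $\sigma=(\alpha-\alpha_0)/\rho$. Put $S_t=[-t,t]$ and $\ell=200$. A *chart* is a pair $(t,H)$, where $1\le t\le2$ and $H(\sigma,w)$ is holomorphic near $S_t\times\overline{\mathbb D}$, with
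$$H(\sigma,0)=0,\qquad\|H-H^0\|_{C^\ell(S_t\times\overline{\mathbb D})}\le\rho^{1/3}.$$
Its *interval* is $I=\alpha_0+\rho S_t$. Its *image* is
$$\Omega=\{(\alpha,H(\sigma,w)):\sigma\in S_t,\ |w|\le1\}.$$

A *node of order $k$* is a pair $\nu=(k,\beta)$ with $k\ge1$, $\beta\in I$ and $k\beta\in\mathbb Z$. There are at most $k+1$ nodes of order $k$. Since $\alpha_0$ has bounded type, every node satisfies
$$k\ge c\rho^{-1/2}. \tag{5.1}$$
For $Q=\sum_{k\ge1}Q_k(\alpha)w^k$, let $[Q]$ be the sequence of values $Q_k(\beta)$ indexed by the nodes. We measure it in the $\ell^1$ norm, and write $\mathbf 1_\nu$ for the basis vectors. A perturbation $P(\alpha,z)=O(z^2)$ is read in the chart as
$$P^H=\frac{P(\alpha,H(\sigma,w))}{\lambda w\,\partial_wH(\sigma,\lambda w)} .$$

We also need the function
$$m_t(\sigma)=\log\frac{1+|\zeta|^2}{2},\qquad\text{where }\sigma=\frac t2\Bigl(\zeta+\frac1\zeta\Bigr),\ |\zeta|\ge1 .$$
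It is subharmonic and $\frac12$-Hölder on $\mathbb C$, and it grows logarithmically. It vanishes on $S_t$ and is positive elsewhere. For $|\sigma|\le4$ we have $\Delta m_t\ge c$ and $m_t\ge c\operatorname{dist}(\sigma,S_t)$. All this is uniform in $t$.

**Lemma 5.2.** *There are $c,C,\rho_0>0$, depending only on the data, with the following property. For $\rho<\rho_0$ and every chart, there are a plurisubharmonic function $\varphi$ on $\mathbb C^2$ and, for each node $\nu=(k,\beta)$, a function $P_\nu$ holomorphic on $W$ and divisible by $(\alpha-b)z^3$, such that:*

(a) *$\varphi$ is $\frac12$-Hölder in $(\sigma,z)$ on $W$ with constant $C$. Moreover $\varphi\le-c$ on $X$, and $\varphi\le-c(1-|w|)$ at the point $(\alpha,H(\sigma,w))$ of $\Omega$.*

(b) *$|P_\nu|\le k^2e^{k\varphi}$ on $W$.*

(c) *$\|[P_\nu^H]-\mathbf 1_\nu\|\le\frac14$.*

*Proof.* **Step 1: extension of the chart.** By Whitney's theorem we extend $(H-H^0)/w$ from the convex set $S_t\times\overline{\mathbb D}$, keeping its jet there, to a function of $C^{\ell-1}$ norm $O(\rho^{1/3})$. This extends $H$. Let $w=\omega(\sigma,z)$ be the inverse map. It is defined for $|\sigma|\le4$ and for $z$ in a fixed neighborhood of $H^0(\overline{\mathbb D})$.

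The functions $\omega$, $\omega/z$ and $\partial_wH(\sigma,\lambda\omega)$ are bounded in $C^{\ell-3}$ and have holomorphic jets on $\Omega$. Their $\bar\partial$-derivatives are therefore $O(\mathrm d^{\ell-5})$, where $\mathrm d$ is the distance to $\Omega$ in the coordinates $(\sigma,z)$.

**Step 2: a function which peaks on an arc.** The maximum point of $\operatorname{Re}q_0$ lies on the unit circle, and $q_0'\neq0$ there by Hopf's lemma. Take a small closed arc $T$ of the circle around this point, and a small neighborhood $N_0$ of $H^0(T)$ on which $|\partial_zq(\alpha_0,\cdot)|\ge c$.

Since the maximum point is unique, $q_0(\overline{\mathbb D})$ is, near its rightmost point, one side of an analytic curve. For $T$ small there is thus a smooth Jordan domain $U$ which contains $q(X)$ and $q_0(\overline{\mathbb D}\setminus T)$, and whose boundary contains $q_0(T)$.

Let $\psi$ map the exterior of $U$ conformally onto the exterior of $\mathbb D$, fixing infinity. Extend $|\psi|^2-1$ to a smooth function $\Psi$ on $\mathbb C$ which is negative in $U$. For some $c_0>0$, $\Psi$ is strictly subharmonic on $\{\Psi\ge-3c_0\}$. On $\overline{\mathbb D}$, the function $\Psi\circ q_0$ vanishes exactly on $T$, and its radial derivative is positive there. Hence $\Psi\circ q_0\le-c(1-|w|)$ on $\overline{\mathbb D}$.

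Let $\chi_1$ be a cutoff supported in $\{|\sigma|<4\}\times N_0$ and equal to $1$ near $\{|\sigma|\le3\}\times H^0(T)$. Put
$$\Theta=\Psi\bigl(\chi_1\,q_0(\omega)+(1-\chi_1)\,q\bigr).$$
On the support of $\chi_1$, the argument of $\Psi$ is $q(\alpha_0,z)+O(\rho^{1/3})$ in the $C^2$ norm. It follows that, for $\rho$ small,
$$\Theta\le-c\ \text{ on } X,\qquad\Theta\le-c(1-|w|)\ \text{ on }\Omega. \tag{5.2}$$
Consider now the set $\{\Theta>-2c_0\}$. Off the support of $\chi_1$, $\Theta$ is plurisubharmonic there. On the support, its Levi form is at least
$$c|dz|^2-C\rho^{1/3}|d\sigma|^2. \tag{5.3}$$

**Step 3: moving a resonant monomial to the arc.** Fix $\nu=(k,\beta)$, and put
$$E=w^k\,\frac{\sin\pi k(\alpha-\beta)}{\pi k(\alpha-\beta)},\qquad\text{so that }[E]=\mathbf 1_\nu .$$
Divide the circle into arcs $T_1,\dots,T_M$ of length less than $|T|/4$. As $\alpha_0$ is irrational, there are integers $n_j$ such that $e(-n_j\alpha_0)T_j$ lies in the middle third of $T$. These choices do not depend on $\rho$ or $\nu$.

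Let $p_j$ be the convolution of the indicator function of $T_j$ with the kernel
$$C_k\Bigl(\frac{2+w+w^{-1}}4\Bigr)^{\lfloor k/2\rfloor},$$
where $C_k=O(k)$ makes the integral equal to one. The $p_j$ are Laurent polynomials of degree at most $k/2$, and their sum is $1$. Put
$$F(\alpha,w)=\sum_j(p_jE)(\alpha,\lambda^{n_j}w).$$
At a node of order $l$ we have $\lambda^l=1$. Hence $[F]=[E]=\mathbf 1_\nu$.

Write $x=\log|w|$, and let $\Sigma=\{w: w/|w|\in T,\ |x|\le x_0\}$. We claim that for a small fixed $x_0$ there is $c_2>0$ such that, for $|\sigma|\le4$ and $x\le x_0$,
$$|F|\le Ck\times\begin{cases}\exp\bigl(k\max(\tfrac x2,\tfrac{3x}2)+Ck|\operatorname{Im}\alpha|\bigr),&w\in\Sigma,\\[2pt] e^{-c_2k},&w\notin\Sigma.\end{cases} \tag{5.4}$$
Indeed, the first bound is clear on the unit circle. It then holds for all $w$, because $F$ contains only powers of $w$ between $k/2$ and $3k/2$. For $x\le-x_0$ it implies the second bound. If $|x|\le x_0$ and $w/|w|\notin T$, then the argument of $\lambda^{n_j}w$ is at distance at least $|T|/4$ from $T_j$. In this case the second bound follows from the identity
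$$\Bigl|\frac{2+w+w^{-1}}4\Bigr|=\cos^2\frac y2+\sinh^2\frac x2,\qquad w=e^{x+iy}.$$
The same reasoning gives (5.4) for $F_1=F/w^3$, and for $\partial_wF_1$ with one more factor $k$.

**Step 4: the weight.** We take $x_0$ so small that $\chi_1=1$ whenever $|\sigma|\le3$ and $\omega\in\Sigma$, and that $\Psi(q_0(w))/x$ lies between two positive constants on $\Sigma$. Choose $K>1$ such that, at these points,
$$\max(\Theta/K,K\Theta)\ge\max(x/2,3x),\qquad x=\log|\omega|.$$
Put $\kappa=\rho^{1/4}$ and $c_1=\min(c_0/K,c_2/2)$, and define
$$\varphi=\max\bigl(-c_1,\ \Theta/K,\ K\Theta\bigr)+\kappa\,m_t(\sigma).$$

Since $\rho^{1/3}=o(\kappa)$, (5.3) shows that $\varphi$ is a maximum of plurisubharmonic functions on $\{\Theta>-2c_0\}$. On $\{\Theta<-c_0\}$ it equals $-c_1+\kappa m_t$. So $\varphi$ is plurisubharmonic. On bounded sets of $(\alpha,z)$-space, $\kappa m_t=O(\kappa\log(1/\rho))$ tends to zero. Together with (5.2), this gives (a).

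We have $|\operatorname{Im}\alpha|\le C\rho\,m_t$ and $\mathrm d\le C(\max(x,0)+m_t)$. Comparing (5.4) with the definition of $\varphi$, in each of its two cases, we obtain
$$|F_1(\alpha,\omega)|+k^{-1}|\partial_wF_1(\alpha,\omega)|\le Ck\,e^{k\varphi-ck\kappa\mathrm d}\qquad(|\sigma|\le3,\ |\omega|\le e^{x_0}). \tag{5.5}$$

**Step 5: the $\bar\partial$-equation.** Let $\chi$ be a cutoff supported in the region of (5.5) and equal to $1$ on a fixed neighborhood of $\Omega$ in the coordinates $(\sigma,z)$. Put
$$\widetilde F=\chi\,\frac{\lambda\omega\,\partial_wH(\sigma,\lambda\omega)}{\alpha-b}\Bigl(\frac\omega z\Bigr)^3F_1(\alpha,\omega).$$
By Step 1 and (5.5), in the coordinates $(\sigma,z)$,
$$|\bar\partial\widetilde F|\le Ck^2\,\mathrm d^{\ell-5}e^{k\varphi-ck\kappa\mathrm d}\le Ck^2(k\kappa)^{5-\ell}e^{k\varphi}.$$
By (5.1), $k\kappa\ge ck^{1/2}$ and $\rho^{-1}\le Ck^2$. Hence $|\bar\partial\widetilde F|\le k^{-90}e^{k\varphi}$ in the coordinates $(\alpha,z)$, for $\rho$ small.

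On a bidisk $W'\supset\overline W$, Hörmander's theorem [H, Theorem 4.4.2] solves $\bar\partial u=\bar\partial\widetilde F$ with
$$\int_{W'}|u|^2e^{-2k\varphi}\le C\int_{W'}|\bar\partial\widetilde F|^2e^{-2k\varphi},$$
where $C$ depends only on $W'$. On a ball of radius $s=k^{-4}$ the oscillation of $k\varphi$ is bounded. At the center of the ball,
$$|u|\le C\bigl(s^{-2}\|u\|_{L^2}+s\sup|\bar\partial u|\bigr),$$
with both norms taken on the ball. Thus $|u|\le k^{-80}e^{k\varphi}$ on $W$. The holomorphic function
$$P_\nu=(\alpha-b)z^3(\widetilde F-u)$$
satisfies (b).

It remains to estimate $R=P_\nu^H-F=\sum R_lw^l$ on $S_t\times\overline{\mathbb D}$. As $\varphi\le0$ on $\Omega$, we have $|R|\le Ck^{-80}$. By (a) and (b), $|P_\nu|\le Ck^2$ on $z$-disks of radius $k^{-2}$ centered on $\Omega$. So the $C^4$ norm of $R$ in $w$ is $O(k^{10})$, and
$$|R_l|\le C\min(k^{-80},k^{10}l^{-4})\le Ck^{-12}l^{-3}.$$
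Summing over the nodes gives $\|[R]\|\le Ck^{-12}$. This proves (c). $\square$

### 5.2 The iteration on finitely many intervals

Put
$$\delta_0=\tfrac12,\qquad\delta_{n+1}=\delta_n^{3/2},\qquad\theta_n=\delta_n^{1/3},\qquad\varepsilon_n=\delta_n^{300}.$$
A *piece* $j$ consists of data as in §5.1 and of a starting time $n_j$, where $n_1<n_2<\cdots$. We set
$$\rho_j=\delta_{n_j}^{1/2},\qquad t_{j,n}=2-\sum_{n_j\le i<n}\delta_i\quad(n_j\le n\le\infty).$$
Let $\mathcal D(t,s)=\{\operatorname{dist}(\sigma,S_t)\le s,\ |w|\le1+s\}$.

A *state at time $n$* consists of a function $g_n$ holomorphic on $W$, with $g_n-f$ divisible by $(\alpha-b)z^3$, and of a chart $(t_{j,n},H_{j,n})$ for each piece already started. We require that $H_{j,n}$ be holomorphic near $\mathcal D(t_{j,n},2\delta_n)$, and $\rho_j^{1/3}$-close to $H_j^0$ in the $C^\ell$ norm on this set. We also require that, on $\mathcal D(t_{j,n},\delta_n)$,
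$$g_n\bigl(\alpha,H_{j,n}(\sigma,w)\bigr)=H_{j,n}\bigl(\sigma,\lambda w(1+Q_{j,n})\bigr),\qquad Q_{j,n}=O(w),\quad|Q_{j,n}|\le\varepsilon_n. \tag{5.6}$$
The image of this chart is denoted by $\Omega_{j,n}$.

Suppose that $J$ pieces have started. A chart $(t,H)$ of piece $j$ is called *$J$-close* if
$$t_{j,\infty}\le t\le t_{j,n_J}\qquad\text{and}\qquad|H-H_{j,n_J}|\le\delta_{n_J}^{1/4}\ \text{ on } S_t\times\overline{\mathbb D}.$$
Let $O_j$ be the $2\delta_{n_J}^{1/4}$-neighborhood of $\Omega_{j,n_J}$. The induction on $J$ maintains three conditions. In the first two, the charts range over all $J$-close charts, and $\varphi_i$, $P_{i,\nu}$ are the functions given by Lemma 5.2 for the chart of piece $i$.

- **(I1)** For some $c_J>0$, $\varphi_i\le-c_J$ on $G$ and on $O_j$ for all $j\ne i$.
- **(I2)** $\|[P_{i,\nu}^{H_j}]\|\le8^{-\max(i,j)}$ for $i\ne j$ and all $\nu$.
- **(I3)** $|\partial_zg_{n_J}/\partial_zf-1|<\frac12-\delta_{n_J}$ on $G\cup\bigcup_j\Omega_{j,n_J}$.

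**Lemma 5.3.** *Suppose that (I1)–(I3) hold, and that $n_J$ is large in terms of the data and of $c_J$. Then the state at time $n_J$ can be continued to all later times, with these $J$ pieces, so that the following holds.*

*The charts remain $J$-close and converge uniformly, and the images $\Omega_{j,n}$ decrease. The difference $g_{n+1}-g_n$ is a finite sum $\sum x_{i,\nu}P_{i,\nu}$, bounded by $\delta_n^{297}$ on $G$, and $\sum|x_{i,\nu}|\le\delta_n^{389}$ for $n>n_J$. Finally, $|\partial_zg_n/\partial_zf-1|$ stays below a constant less than $\frac12$ on $G\cup\bigcup_j\Omega_{j,n}$.*

*Proof.* We describe one step and omit the index $n$. The constants depend only on the data and on $c_J$.

Consider the map which sends $x=(x_{i,\nu})\in\ell^1$ to the collection $\bigl(\sum x_{i,\nu}[P_{i,\nu}^{H_j}]\bigr)_j$. By Lemma 5.2(c) and (I2), it differs from the identity by an operator of norm at most $\frac12$. By Cauchy's estimate, $\|[Q_j]\|\le C\delta^{-2}\varepsilon$. So there is $x$, with $\|x\|\le C\delta^{-2}\varepsilon$, such that $P=\sum x_{i,\nu}P_{i,\nu}$ satisfies
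$$[Q_j+P^{H_j}]=0\qquad\text{for all }j. \tag{5.7}$$

We check that this series converges. Consider the image under $H_j$ of
$$\{\operatorname{dist}(\sigma,S_t)\le\delta,\ |w|\le1-\theta/2\}.$$
On this set, Lemma 5.2(a) gives $\varphi_j\le-c\theta/2+C\delta^{1/2}\le-c\theta/4$, and the other $\varphi_i$ are at most $-c_J$. By Lemma 5.2(b), all the $P_{i,\nu}$ are $O(\theta^{-2})$ there. The series thus converges uniformly, and $|P|\le\delta^{-3}\varepsilon$. The same holds on $G$, slightly enlarged in the $z$-direction.

Fix $j$, and write $Q'=Q_j+P^{H_j}$. We solve
$$u(\sigma,\lambda w)-u(\sigma,w)=Q'$$
by $u_l=Q'_l/(\lambda^l-1)$. By (5.7), $u_l$ has no pole over $S_t$. Let $\sigma_0$ be within $\delta/4$ of $S_{t-\delta}$. Enclose it in a rectangle with horizontal sides on $\operatorname{Im}\sigma=\pm\delta/2$. Choose the vertical sides within $\delta/2$ of $\sigma_0$, and at distance at least $c\min(\delta,1/(l\rho_j))$ from the zeros of $\lambda^l-1$. On the boundary of this rectangle,
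$$|\lambda^l-1|\ge c\rho_j\delta\ge c\delta^{3/2}.$$
The maximum principle and summation over $l$ give
$$|u|\le\delta^{-5}\varepsilon\qquad\text{for }\operatorname{dist}(\sigma,S_{t-\delta})\le\delta/4,\quad|w|\le1-2\theta/3 .$$

The new chart is
$$H_j^+(\sigma,w)=H_j\bigl(\sigma,w'(1+u(\sigma,w'))\bigr),\qquad w'=(1-\theta)w .$$
Its image is contained in the old one. It differs from $H_j$ by $O(\theta)$ in the uniform norm, and its $C^\ell$ distance to $H_j^0$ exceeds that of $H_j$ by at most $C\theta+C\delta^{-\ell-5}\varepsilon=O(\theta)$. We have
$$\sum_{n\ge n_J}\theta_n=o(\delta_{n_J}^{1/4}),\qquad\sum_{n\ge n_j}\theta_n=O(\rho_j^{2/3}),$$
and each piece is started in §5.3 at distance $O(\rho_j)$ from $H_j^0$. So the charts stay within the required distances.

Read in the new chart, $g+P$ has no error terms of first order in $(Q_j,P,u)$, by the equation for $u$. The remaining terms are quadratic and involve at most one derivative. They are bounded by $C\delta^{-11}\varepsilon^2$. We replace $P$ by a long finite partial sum, so that $g_{n+1}=g_n+P$ is holomorphic on $W$. The new error is then at most
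$$\delta_n^{-12}\varepsilon_n^2=\delta_{n+1}^{392}\le\varepsilon_{n+1}.$$
This proves (5.6) at time $n+1$. It also gives the stated bound on $x$ after the first step.

Finally, $|\partial_zP|\le\delta^{-4}\varepsilon$ on $G$ and on the new images. With (I3), this gives the last assertion. $\square$

### 5.3 Adding an interval

We use a theorem of Graczyk and Świątek [GS]: *if a Siegel disk with rotation number of bounded type is compactly contained in the domain of a holomorphic map, then its boundary contains a critical point.*

Let $I_{j,\infty}$ be the limit interval of piece $j$. It is determined as soon as the piece starts.

**Lemma 5.4.** *Suppose that $J\ge0$ pieces have started and that Lemma 5.3 applies; for $J=0$, take $g_n=f$. Let $\alpha_*\in B'\setminus\{b\}$ be a number of bounded type outside $\bigcup_{j\le J}I_{j,\infty}$. Then a piece $J+1$ with center $\alpha_*$ can be started at any sufficiently large time, so that (I1)–(I3) hold. Its data and the constant $c_{J+1}$ do not depend on this time.*

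*Proof.* Continue the iteration with $J$ pieces indefinitely. Put $\Omega_{j,\infty}=\bigcap_n\Omega_{j,n}$, and let $Y\subset W$ be the polynomial hull of $G\cup\bigcup_j\Omega_{j,\infty}$. Let $Y_*$ be the fiber of $Y$ over $\alpha_*$. It contains $\overline{D'}$.

*The old weights are negative near the fiber.* Fix $i\le J$, and let $m$ be the function $m_{t_{i,\infty}}$ in the variable $\sigma$ of piece $i$. It vanishes on $\Omega_{i,\infty}$ and is positive at $\alpha_*$. Consider the charts of piece $i$ which would be $(J+1)$-close if the new piece started at time $n$. As $n\to\infty$, they are $J$-close and their images tend to $\Omega_{i,\infty}$. By Lemma 5.2(a), $\varphi_i\le o(1)$ on $\Omega_{i,\infty}$. By (I1) there is therefore a fixed $s>0$ such that
$$\varphi_i+s\,m\le o(1)\quad\text{on } G\cup\bigcup_j\Omega_{j,\infty}.$$
The left side is plurisubharmonic on $\mathbb C^2$, so the inequality holds on $Y$. The $\varphi_i$ are equicontinuous. Hence there is a neighborhood $N\subset W$ of $\{\alpha_*\}\times Y_*$ such that, for all large $n$ and all these charts,
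$$\varphi_i\le-c\quad\text{on } N\qquad(i\le J). \tag{5.8}$$

By Lemmas 5.2(b) and 5.3, $g_n$ converges on $N$ to a function $g_*$, and $|g_n-g_*|=o(\varepsilon_n)$. By the maximum principle on $Y$, we have $|\partial_zg_*/\partial_zf-1|<\frac12$ on the fiber. We shrink $N$ so that this quantity stays below a constant less than $\frac12$ on $N$.

*The data.* The map $g_*(\alpha_*,\cdot)$ has no critical point in the fiber of $N$. By [GS], its Siegel disk in this fiber is not contained in the compact set $Y_*$. So there is a linearizing map $H^0$, univalent near $\overline{\mathbb D}$, such that $\{\alpha_*\}\times H^0(\overline{\mathbb D})$ lies in $N$ but not in $Y$.

Since $Y$ is polynomially convex, some polynomial $q$ has negative real part on $Y$ and positive real part at a point of this disk. The function
$$a\mapsto\max_{z\in H^0(\overline{\mathbb D})}\operatorname{Re}\bigl(q(\alpha_*,z)+az\bigr)$$
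is convex on $\mathbb C$, hence differentiable almost everywhere. Where it is differentiable, the maximum is attained at a single point. We replace $q$ by $q+az$ for such a small $a$. For $X$ we take a compact neighborhood of $Y$ on which $\operatorname{Re}q<0$.

*The first chart.* In the coordinate $H^0$, the family $g_*$ reads $\lambda w(1+Q)$, with $Q=O(w)$ and $Q=O(\alpha-\alpha_*)$. As $\alpha_*$ has bounded type, the equation
$$u(e(\alpha_*)w)-u(w)=v(w),\qquad v(0)=0,$$
can be solved on any open disk centered at $0$ on which $v$ is holomorphic. We use it to remove successively the first $600$ powers of $\alpha-\alpha_*$ from $Q$. This gives a map $H=H^0+O(\alpha-\alpha_*)$, holomorphic near $\{\alpha_*\}\times\overline{\mathbb D}$, for which the error is $O(|\alpha-\alpha_*|^{601})$.

Start the piece at a large time $n$, with $\rho=\delta_n^{1/2}$ and this map $H$. In the variables $(\sigma,w)$, it is $O(\rho)$-close to $H^0$ in $C^\ell$. For $g_n$ the error is $O(\rho^{601})+o(\varepsilon_n)=o(\varepsilon_n)$. So (5.6) holds.

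*The three conditions.* Conditions (I1) and (I2) between old pieces are inherited. For $n$ large, the sets $O_j$ with $j\le J$ lie in $X$, and $O_{J+1}$ lies in $N$. So (I1) follows from Lemma 5.2(a) and (5.8). Condition (I3) follows from Lemma 5.3 and from the choice of $N$.

For (I2) there are two cases. The new functions $P_{J+1,\nu}$ are bounded by $k^2e^{-ck}$ on $X$. By (5.1) they tend to zero uniformly there as $n\to\infty$. Read in the old charts, they tend to zero in $C^3$, and so do the $\ell^1$ norms of their resonant coefficients.

The old functions $P_{i,\nu}$ are uniformly bounded on $N$, by (5.8). Read in any chart of the new piece, they have bounded $C^3$ norm, so their coefficients of order $l$ are $O(l^{-3})$. The nodes of the new piece have order $l\ge c\rho^{-1/2}$. The sum over these nodes is therefore $O(\rho^{1/2})$, which tends to zero. $\square$

*Proof of Theorem 5.1.* Enumerate the open intervals $E_1,E_2,\dots$ with rational ends in $B'\cap\mathbb R$. Apply Lemma 5.4 repeatedly, taking each starting time large enough for Lemma 5.3 and so that the new interval lies in $B'$. Choose the center of piece $J$ in $E_J$, unless $E_J$ is already covered by the earlier limit intervals. Then the union $V$ of the interiors of the $I_{j,\infty}$ is dense.

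The $g_n$ converge uniformly on $G$ to a function $g$. The difference $g-f$ is divisible by $(\alpha-b)z^3$, and $|g-f|<\eta$ if $n_1$ is large.

For each $j$, the charts converge uniformly on $I_{j,\infty}\times\overline{\mathbb D}$ to a map $H_j$. It is continuous in $\alpha$ and univalent in $w$. By (5.6), it conjugates $g(\alpha,\cdot)$ to the rotation near $0$, for every $\alpha\in I_{j,\infty}$. For irrational $\alpha$, it coincides up to a constant scaling with the formal linearization. The coefficients of the latter are thus bounded on $I_{j,\infty}$, and have no pole there. By Lemma 2.3, $g$ is conjugate over $V$ to the family of rotations. $\square$

## 6. Examples

### 6.1 The question of Christopher and Rousseau

**Corollary 6.1.** *There is a germ of analytic family*
$$g_\epsilon(z)=(1+\epsilon)z+z^2+O(\epsilon z^3)$$
*which is linearizable at $1+\epsilon=e(\alpha)$ for all $\alpha$ in an open dense subset of a real neighborhood of $0$. In particular, it is linearizable for a residual set of non-Brjuno numbers. It has finite order, and hence is normalizable, for a dense set of roots of unity.*

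*Proof.* Apply Theorem 5.1 to $e(\alpha)z+z^2$ on a small bidisk centered at the origin. The non-Brjuno numbers form a residual set. $\square$

The same argument applies to any family $e(\alpha)z+O(z^2)$, and leaves the member at $\alpha=0$ unchanged. Hence no Écalle–Voronin modulus forces the non-linearizable parameters of an unfolding to be dense in any arc. This is compatible with the parametric resurgence of [MRR], which produces discrete sequences of such parameters.

**Remark 6.2.** The hypothesis on critical points in Theorem 5.1 cannot be dropped. A map close to $e(\alpha)z+z^2$ on a large disk is polynomial-like of degree two, so none of its iterates is the identity near $0$.

### 6.2 Prescribed sets of linearizable parameters

**Corollary 6.3.** *For every closed set $Z\subset\mathbb R/\mathbb Z$, there is a family over $\mathbb T$ which is linearizable exactly when $\alpha\in Z$ or $\alpha$ is a Brjuno number. For $\alpha\notin Z$, its member is conjugate to $e(\alpha)z+z^2$. If $0\notin Z$, the family can be taken of the form (1.1).*

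*Proof.* Apply Theorem 4.1(ii) to the quadratic family on the complement of $Z$, and use the theorems of Brjuno and Yoccoz [Y]. Put the result in the form $\lambda z(1+zF(z,\lambda z))$. If $0\notin Z$, then $F(0,0)\ne0$, and the scaling $z\mapsto\lambda F(0,0)z$ gives the form (1.1). $\square$

**Corollary 6.4.** *Let $S\subset\mathbb Q/\mathbb Z$ contain none of its accumulation points. There is a family over $\mathbb T$ which is non-linearizable exactly for $\alpha\in S$.*

*Proof.* Surround the points $p/q\in S$ by disjoint open arcs. Over the arc around $p/q$, take the time-one map of
$$\bigl(2\pi i(\alpha-p/q)z+z^{q+1}\bigr)\frac{\partial}{\partial z},$$
followed by multiplication by $e(p/q)$. For $\alpha\ne p/q$, the vector field is linearized by a map which commutes with this rotation. For $\alpha=p/q$, the germ has infinite order. Now apply Theorem 4.1(ii). $\square$

For instance, $S$ may have one point in each gap of a Cantor set of positive measure. The family then has parabolic members accumulating on the whole Cantor set, and no Cremer point.

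### 6.3 Unfoldings as germs of normal forms

**Corollary 6.5.** *Every germ of family at a point $\lambda_0\in\mathbb T$ is conjugate to the germ at $\lambda_0$ of a normal form $\lambda z(1+zF(z,\lambda z))$. This normal form can be chosen linearizable outside an arbitrarily small arc around $\lambda_0$.*

*Proof.* Apply Theorem 4.1(i) to one small arc, and then Theorem 3.1. $\square$

This covers the generic unfoldings $z+(z^2-\epsilon)(1+\cdots)$ of [CR]. One moves the fixed point $\sqrt\epsilon$ to the origin, and takes its multiplier as parameter in place of $\sqrt\epsilon$. The series $F$ is not determined by the germ: by Theorem 4.1, the family can be changed at will away from $\lambda_0$.
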